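\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{partone}{Theorem \ref{thm:main} (Part 1)}
\newtheorem*{parttwo}{Theorem \ref{thm:main} (Part 2)}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}

\title{Taylor's formula, Euler classes and minimal Korn inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korn's inequalities bound the gradient of a vector field on $\R^d$ by
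$d(d+1)/2$ linear combinations of its entries. Chipot asked for the least
numbers $N(d)$ and $N'(d)$ of combinations that suffice, with and without zero
boundary values. Cassese identified both numbers algebraically and deduced that
\[
N(d)=2d(1-o(1)),\qquad N'(d)=2d-1.
\]
We give a short proof of his theorem, in which the analysis is done by Taylor's
formula and Plancherel's theorem, directly on any bounded Lipschitz domain. We
also prove the asymptotic formula without the non-immersion theorems for
projective spaces. Standard properties of complex cobordism reduce it to
expanding $(x+y)^k$ in a ring where $2=xy(x+y)$.
\end{abstract}

\section{Introduction}

Korn's first inequality bounds $\|\nabla u\|_{L^2}$ by
$\|\nabla u+\nabla u^t\|_{L^2}$ for compactly supported vector fields $u$. His
second inequality does so for all vector fields on a bounded Lipschitz domain
$\Omega\subset\R^d$, at the price of an extra term $\|u\|_{L^2}$. The symmetric
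gradient carries more information than either estimate needs, and Chipot
\cite{Chipot} proposed to measure how little is enough.

\begin{definition}
$N(d)$ is the least $k$ such that some linear map $L\colon M_d(\R)\to\R^k$
satisfies
\begin{equation}\label{eq:first}
\|\nabla u\|_{L^2(\R^d)}^2\lesssim\|L(\nabla u)\|_{L^2(\R^d)}^2
\qquad\text{for all }u\in C_c^\infty(\R^d,\R^d).
\end{equation}
\end{definition}

\begin{definition}
$N'(d,\Omega)$ is the least $k$ such that some linear map
$L\colon M_d(\R)\to\R^k$ satisfies
\begin{equation}\label{eq:second}
\|u\|_{H^1(\Omega)}^2\lesssim\|u\|_{L^2(\Omega)}^2+\|L(\nabla u)\|_{L^2(\Omega)}^2
\qquad\text{for all }u\in C^\infty(\Omega,\R^d).
\end{equation}
\end{definition}

Chipot showed, among other things, that $d\le N(d)\le d(d-1)/2+1$ and that
$N'(2,\Omega)=3$. The general answer is the main theorem of \cite{Cassese}.

\begin{theorem}[Cassese]\label{thm:main}
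Let $n_\K(d,1)$ be the largest dimension of a subspace of $M_d(\K)$ containing
no matrix of rank one. For every $d\ge1$ and every bounded Lipschitz domain
$\Omega\subset\R^d$,
\[
N(d)=d^2-n_\R(d,1),\qquad N'(d,\Omega)=d^2-n_\CC(d,1)=2d-1.
\]
\end{theorem}

The following consequences are also drawn in \cite{Cassese}, with an
unspecified $\mathcal O(\log d)$ in (ii).

\begin{corollary}\label{cor:bounds}
Let $d\ge2$. Then
\begin{enumerate}
\item[(i)] $2^{\lceil\log_2d\rceil}\le N(d)\le2d-2$, and the two bounds agree
when $d-1$ is a power of $2$;
\item[(ii)] $N(d)>2d-24\log_2d-4$, so that $N(d)\sim2d$;
\item[(iii)] $N(d)=d$ exactly when $d\in\{2,4,8\}$.
\end{enumerate}
\end{corollary}

Our purpose is to prove these statements more simply. In \cite{Cassese}, the
formula for $N$ is derived from quasiconvex envelopes, laminates and
Burkholder's martingale inequality, with a remark that ellipticity would also
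do. The harder formula, for $N'$, rests on a representation theorem of
Ka{\l}amajska and on Calder\'on--Zygmund theory, followed by a passage from
star-shaped to Lipschitz domains. The classical alternative is Smith's
coercivity theorem \cite{Smith}, which uses the Nullstellensatz and singular
integrals.

We need none of these tools. Since only one good map $L$ has to be found, we
choose one for which the algebra is immediate: the stretching of $u$ along
$2d-1$ directions in general position. The analysis is then a single lemma,
proved in full below. Beyond basic real analysis, the proof of
Theorem~\ref{thm:main} quotes only the fact that a complex projective variety
of dimension $n$ meets every linear subspace of codimension at most $n$.

For Corollary~\ref{cor:bounds}, the argument in \cite{Cassese} quotes a
construction of Lam, the Bott--Milnor theorem on division algebras, the
relation between bilinear maps and immersions, and the non-immersion theorem of
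Astey and Davis \cite{AD}. We replace the first by a Wronskian, and the other
three by one refinement of Hopf's parity condition. This refinement is not
elementary, since it uses Quillen's theorem on complex cobordism, but it assumes
nothing about immersions or bilinear maps. The origins of the ideas are recorded
in remarks after the proofs.

\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the functions
involved. Our conventions are $(\nabla u)_{ij}=\partial_ju_i$,
$a\otimes b=ab^t$, $a\cdot b=\sum a_ib_i$ (also for complex vectors) and
$\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$. Real linear maps are extended
complex linearly. Adding the inequalities for real and imaginary parts shows
that \eqref{eq:first} and \eqref{eq:second} extend to $\CC^d$-valued fields.

For $\K=\R$ or $\CC$, a linear map $L\colon M_d(\K)\to\K^k$, or equivalently the
bilinear map $(a,b)\mapsto L(a\otimes b)$, is called \emph{nonsingular} if
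$L(a\otimes b)\ne0$ for all non-zero $a,b\in\K^d$. Let $g_\K(d)$ be the least
$k$ for which such a map exists. Nonsingularity says that $\ker L$ contains no
matrix of rank one, so
\[
g_\K(d)=d^2-n_\K(d,1).
\]

\subsection{A roadmap}
Section~\ref{sec:prelim} contains the analytic lemma. Section~\ref{sec:first}
proves the formula for $N$ and then, in two subsections,
Corollary~\ref{cor:bounds}. Section~\ref{sec:second} proves the formula for
$N'$, and Section~\ref{sec:rect} treats rectangular matrices and $p\ne2$. A
reader who wants only Theorem~\ref{thm:main} can skip
Sections~\ref{sec:easy}, \ref{sec:asymp} and~\ref{sec:rect}.

\section{A preliminary result in real analysis}\label{sec:prelim}

\begin{lemma}\label{lem:taylor}
Let $\Omega$ be a bounded Lipschitz domain, let $n\ge1$, and let
$f,h_1,\dots,h_k\in C^\infty(\Omega)$. Suppose that every derivative of $f$ of
order $n$ is a linear combination, with constant coefficients, of derivatives of
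the $h_j$ of order $n-1$. Then
\[
\|\nabla f\|_{L^2(\Omega)}\lesssim\|f\|_{L^2(\Omega)}+\sum_j\|h_j\|_{L^2(\Omega)},
\]
with a constant depending only on $\Omega$, $n$ and those coefficients.
\end{lemma}

\begin{proof}
The domain is a finite union of open sets $U$, each with a ball $B$ such that
$U+tB\subset\Omega$ for $0\le t\le1$. Indeed, near a boundary point we can take
a small ball inside a cone pointing into $\Omega$, near an interior point a
small ball about $0$, and $\overline\Omega$ is compact. It suffices to estimate
one derivative $\partial_if$ on one such $U$.

Fix $\varphi\in C_c^\infty(B)$ with $\int\varphi=1$. For $x\in U$, the function
$F(t)=\int(\partial_if)(x+ty)\varphi(y)\,dy$ is smooth on $[0,1]$, with
\begin{equation}\label{eq:derivatives}
F^{(r)}(t)=\sum_{|\alpha|=r}\frac{r!}{\alpha!}
\int(\partial^\alpha\partial_if)(x+ty)\,y^\alpha\varphi(y)\,dy .
\end{equation}
Taylor's formula about $t=1$ gives
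\[
\partial_if(x)=F(0)=\sum_{r<n}\frac{(-1)^r}{r!}F^{(r)}(1)
+\frac{(-1)^n}{(n-1)!}\int_0^1t^nF^{(n)}(t)\,\frac{dt}t .
\]
We insert \eqref{eq:derivatives} and move all derivatives onto
$y^\alpha\varphi$ by integrating by parts in $y$. In the remainder we first use
the hypothesis to write $\partial^\alpha\partial_if$ as a combination of the
$\partial^\beta h_j$ with $|\beta|=n$, and note that
$t^n(\partial^\beta h_j)(x+ty)=\partial_y^\beta[h_j(x+ty)]$. The result is
\begin{equation}\label{eq:representation}
\partial_if(x)=\int f(x+y)\psi(y)\,dy
+\lim_{\varepsilon\to0}\sum_j\int_\varepsilon^1\!\int h_j(x+ty)\kappa_j(y)\,dy\,\frac{dt}t
\qquad(x\in U).
\end{equation}
Here $\psi,\kappa_j\in C_c^\infty(B)$ do not depend on $x$, $f$ or the $h_j$.
Each $\kappa_j$ is a combination of derivatives
$\partial^\beta(y^\alpha\varphi)$ of order $n\ge1$, so $\int\kappa_j=0$.

We may assume that $f,h_j\in L^2(\Omega)$, and we extend these functions by
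zero. The first term in \eqref{eq:representation} has $L^2$ norm at most
$\|\psi\|_{L^1}\|f\|_{L^2}$. The $j$th double integral is a Fourier multiplier
applied to $h_j$, with symbol
\begin{equation}\label{eq:symbol}
\int_\varepsilon^1\hat\kappa_j(-t\xi)\,\frac{dt}t .
\end{equation}
As $\hat\kappa_j$ is a Schwartz function vanishing at $0$, we have
$|\hat\kappa_j(\xi)|\le C\min(|\xi|,|\xi|^{-1})$. So the symbol is bounded by
$C\int_0^\infty\min(s,s^{-1})\,ds/s=2C$ for every $\varepsilon$. Plancherel's
theorem and Fatou's lemma finish the proof.
\end{proof}

\begin{remark}
The lemma is a form of Ne\v cas's inequality for negative norms. Averaging
Taylor's formula over a cone goes back to Sobolev and Calder\'on, and Smith
\cite{Smith} used such representations to prove coercivity. Dur\'an
\cite{Duran} avoided singular integral theory for Bogovskii's operator by a
Fourier estimate of the kind used for \eqref{eq:symbol}. The estimate is
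shorter here because our operators are convolutions. For a recent account of
another approach to the classical Korn inequality, through harmonic
replacement, Whitney cubes and a weighted Poincar\'e inequality, see
\cite{Conti}.
\end{remark}

\section{The first inequality: \texorpdfstring{$N(d)$}{N(d)}}\label{sec:first}

\begin{partone}
A map $L$ satisfies \eqref{eq:first} if and only if it is nonsingular over
$\R$. Hence $N(d)=g_\R(d)$.
\end{partone}

\begin{proof}[Proof (standard)]
If $L$ is nonsingular, compactness gives $|a||b|\le C|L(a\otimes b)|$ for
$a,b\in\R^d$. Separating real and imaginary parts extends this to $a\in\CC^d$,
$b\in\R^d$. Since $\widehat{\nabla u}(\xi)=i\hat u(\xi)\otimes\xi$,
Plancherel's theorem gives \eqref{eq:first}.

Suppose instead that $L(a\otimes b)=0$ with $a,b\in\R^d\setminus\{0\}$. Take
$u=\chi(x)e^{itb\cdot x}a$ with $0\ne\chi\in C_c^\infty(\R^d)$. As
$t\to\infty$, $L(\nabla u)=e^{itb\cdot x}L(a\otimes\nabla\chi)$ stays bounded
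in $L^2$ and $\nabla u$ does not.
\end{proof}

\subsection{First bounds}\label{sec:easy}

\begin{proof}[Proof of Corollary~\ref{cor:bounds}(i)]
Regard $a,b\in\R^d$ as polynomials of degree at most $d-1$. In the Wronskian
$ab'-a'b$ the terms of degree $2d-3$ cancel, which leaves $2d-3$ coefficients.
If $a,b\ne0$ and the Wronskian vanishes, then $a$ and $b$ are proportional, so
their coefficient vectors satisfy $a\cdot b\ne0$. Thus
\[
(a,b)\mapsto(a\cdot b,\ ab'-a'b)\in\R^{2d-2}
\]
is nonsingular. (We regard this extension of the dot and cross products as
folklore.)

The lower bound is Hopf's \cite{Hopf}. Let $\lambda_1,\lambda_2$ be the
tautological line bundles on $\RP^{d-1}\times\RP^{d-1}$. A nonsingular map into
$\R^k$ gives a nowhere vanishing section of
$(\lambda_1\otimes\lambda_2)^{\oplus k}$. The top Stiefel--Whitney class of
this bundle is then zero, that is,
\begin{equation}\label{eq:hopf}
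(x+y)^k=0\quad\text{in }\Z[x,y]/(x^d,\,y^d,\,2).
\end{equation}
Let $2^{r-1}<d\le2^r$. All coefficients of $(x+y)^{2^r-1}$ are odd, and the
monomial $x^{2^{r-1}}y^{2^{r-1}-1}$ survives in the quotient. Hence $k\ge2^r$.
\end{proof}

\subsection{The asymptotic lower bound}\label{sec:asymp}

Condition \eqref{eq:hopf} loses every even binomial coefficient. In the
following variant, a factor $2$ only raises the degree by three. The central
binomial coefficient has at most logarithmically many such factors, which
explains the error term in Corollary~\ref{cor:bounds}(ii).

\begin{proposition}\label{prop:hopf}
If there is a nonsingular bilinear map $\R^{2n}\times\R^{2n}\to\R^{2k}$, then
\[
(x+y)^k=0\quad\text{in }R_n:=\Z[x,y]/\bigl(x^n,\,y^n,\,2-xy(x+y)\bigr).
\]
\end{proposition}

We use the following textbook facts about complex cobordism $MU$ (see
\cite[Part II]{Adams} and \cite{Quillen}) and about cubic curves (see
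\cite[Section IV.1]{Silverman}). Formal group laws are commutative and
one-dimensional.
\begin{enumerate}
\item[(a)] $MU$ is a multiplicative cohomology theory whose coefficient ring
$MU^*$ lies in even degrees. Complex vector bundles have natural Euler classes
$e$, which multiply under direct sums and vanish when there is a nowhere
vanishing section. A line bundle $H\to P$ with circle bundle $S(H)$ has an
exact Gysin sequence
\[
MU^{i-2}(P)\xrightarrow{\ e(H)\ }MU^i(P)\longrightarrow MU^i(S(H))
\longrightarrow MU^{i-1}(P).
\]
\item[(b)] $MU^*(\CP^{n-1}\times\CP^{n-1})=MU^*[X,Y]/(X^n,Y^n)$, where $X,Y$
are the Euler classes of the two tautological line bundles $H_1,H_2$.
\item[(c)] (Quillen) There is a formal group law $\Phi$ over $MU^*$ with
$e(H\otimes H')=\Phi(e(H),e(H'))$ for all line bundles $H,H'$. Every formal
group law over a commutative ring $R$ is the image of $\Phi$ under a ring
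homomorphism $MU^*\to R$.
\item[(d)] The cubic $\eta^2+c\zeta\eta+\eta=\zeta^3$ defines a formal group law
$G$ over $\Z[c]$, and hence over any commutative ring with a chosen element
$c$. The inverse of $z$ for this law is $-z/(1-cz-w(z))$, where $w(z)$ is the
power series without constant term that solves $w(1-cz-w)=z^3$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:hopf}]
For unit vectors $a\in\CC^n$, the assignment $\pm a\mapsto a\otimes a$
identifies $\RP^{2n-1}$ with the circle bundle of the square of the
tautological line bundle on $\CP^{n-1}$. So the two maps
\[
\RP^{2n-1}\times\RP^{2n-1}\longrightarrow\RP^{2n-1}\times\CP^{n-1}
\longrightarrow\CP^{n-1}\times\CP^{n-1}
\]
are circle bundles, with Euler classes $\Phi(Y,Y)$ and $\Phi(X,X)$
respectively. Let $\pi$ be their composite. The last space has no cobordism in
odd degrees. By the Gysin sequence, in even degrees, pull-back along the second
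map is onto with kernel generated by $\Phi(X,X)$, and pull-back along the first
has kernel generated by $\Phi(Y,Y)$. Hence
$\ker\pi^*=(\Phi(X,X),\Phi(Y,Y))$.

View the nonsingular map as a real bilinear map
$(f_1,\dots,f_k)\colon\CC^n\times\CC^n\to\CC^k$. For unit vectors $a,b$, the
tuple $(f_j(a,b)\,a\otimes b)_{j\le k}$ is non-zero and does not change when
$a$ or $b$ changes sign. It is thus a nowhere vanishing section of
$\pi^*(H_1\otimes H_2)^{\oplus k}$. Taking Euler classes gives
\begin{equation}\label{eq:ideal}
\Phi(X,Y)^k\in\bigl(\Phi(X,X),\Phi(Y,Y)\bigr)\quad\text{in }MU^*[X,Y]/(X^n,Y^n).
\end{equation}

Now consider the law $G$ over $R_n$ with $c=x^2+xy+y^2$. For $z=x$ and for
$z=y$ we have $cz-z^3=xy(x+y)=2$, so $1-cz+z^3=-1$. Therefore $w=-z^3$ solves
$w(1-cz-w)=z^3$. It is the only nilpotent solution: two such solutions satisfy
$(w-w')(1-cz-w-w')=0$, and the second factor is a unit. So $w(z)=-z^3$, and (d)
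shows that $z$ is its own inverse. In other words,
\[
G(x,x)=G(y,y)=0 .
\]
By (c) we can map \eqref{eq:ideal} to $R_n$, sending $\Phi,X,Y$ to $G,x,y$.
This gives $G(x,y)^k=0$. Finally, $G(x,y)=G(x,y)-G(y,y)$ is $x-y$ times a unit
of the form $1+\text{nilpotent}$, and $x-y=(x+y)(1-xy^2)$ is $x+y$ times a unit.
\end{proof}

Let $\nu$ denote the $2$-adic valuation.

\begin{lemma}\label{lem:binomial}
Let $m\ge1$ and $s=\nu\binom{2m}m$. If $2^{\nu(m)}>2s$, then $g_\R(d)>4m$ for
all $d\ge2m+4s+2$.
\end{lemma}

\begin{proof}
Put $n=m+2s+1$. A nonsingular map stays nonsingular when we restrict it to
subspaces or enlarge its target. By Proposition~\ref{prop:hopf}, it therefore
suffices to show that $(x+y)^{2m}\ne0$ in $R_n$.

We compute in the torsion-free graded ring $\Lambda=\Z[x,y]/(x^n,y^n)$. There,
only the terms $\binom{2m}{m+j}x^{m+j}y^{m-j}$ with $|j|\le2s$ survive. For
$1\le i\le2s$ the hypothesis gives $\nu(m\pm i)=\nu(i)<\nu(m)$. So for
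$1\le j\le2s$ the ratio
\[
\binom{2m}{m\pm j}\Big/\binom{2m}m=\frac m{m+j}\prod_{i=1}^{j-1}\frac{m-i}{m+i}
\]
has positive valuation. Thus $(x+y)^{2m}=2^sW$ in $\Lambda$, where $W$ is
homogeneous and $W\equiv x^my^m\pmod 2$.

Let $q=xy(x+y)$, so that $2^sW=q^sW$ in $R_n=\Lambda/(2-q)$. The element $q^sW$
of $\Lambda$ is homogeneous, and its coefficient at the basis monomial
$x^{m+2s}y^{m+s}$ is odd. On the other hand, for $0\ne V\in\Lambda$ the lowest
non-zero homogeneous part of $(2-q)V$ is twice that of $V$, and so has even
coefficients. Hence $q^sW$ is not a multiple of $2-q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounds}(ii) and (iii)]
By Legendre's formula, $s=\nu\binom{2m}m$ is the number of ones in the binary
expansion of $m$. In particular $s\le\log_2(2m)$.

For (ii), put $l=\log_2d$ and let $T$ be the power of $2$ in $(2l,4l]$. Let $m$
be the largest multiple of $T$ with $2m\le d-4l-2$. Then $4m>2d-24l-4$, which
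settles the case $m\le0$. If $m>0$, then $s\le l$. Hence $2^{\nu(m)}\ge T>2s$
and $d\ge2m+4s+2$, and the lemma gives $N(d)>4m$.

For (iii), the complex numbers, quaternions and octonions give $N(d)\le d$ for
$d=2,4,8$, with equality by (i). Conversely, if $N(d)=d$ then $d$ is a power of
$2$ by (i). If also $d\ge16$, the lemma applies with $m=d/4$ and $s=1$, and
gives $N(d)>d$.
\end{proof}

\begin{remark}
The idea of obstructing such maps by cobordism classes on a product of
projective spaces, trading powers of $2$ for monomials, is due to Astey and
Davis \cite{Astey,AD,Davis}. Davis's bounds are numerically sharper than ours.
A divisibility hypothesis like the one in Lemma~\ref{lem:binomial} appears in
\cite{SW}. The cubic in (d), and the equation $z^3-cz\pm2=0$ for its points of
order two, can be found in \cite[Section 3]{Rezk}. Our simplification is to
evaluate at two of these points, which replaces the calculations with the
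$2$-series of Brown--Peterson theory by the single relation $2=xy(x+y)$.
\end{remark}

\section{The second inequality: \texorpdfstring{$N'(d)$}{N'(d)}}\label{sec:second}

\begin{parttwo}
$N'(d,\Omega)=g_\CC(d)=2d-1$.
\end{parttwo}

\begin{proof}[Proof of the lower bounds]
Let $L\colon M_d(\CC)\to\CC^k$ be linear, with $k\le2d-2$. The matrices of rank
one form the projective variety $\CP^{d-1}\times\CP^{d-1}$, of dimension
$2d-2$. It meets every linear subspace of codimension at most $2d-2$
\cite[Theorem I.7.2]{Hartshorne}, so $L(a\otimes b)=0$ for some non-zero
$a,b\in\CC^d$. This shows that $g_\CC(d)\ge2d-1$. Moreover, for $t>0$ the field
$u=e^{tb\cdot x}a$ lies in $H^1(\Omega)$ and satisfies
\[
L(\nabla u)=0,\qquad|\nabla u|=t\,|b|\,|u| .
\]
This violates \eqref{eq:second} for large $t$, so $N'(d,\Omega)\ge2d-1$.
\end{proof}

\begin{proof}[Proof of the upper bounds]
Choose $v_1,\dots,v_{2d-1}\in\R^d$ such that any $d$ of them form a basis, for
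instance $v_j=(1,j,\dots,j^{d-1})$, and put
\[
L(A)=(v_j\cdot Av_j)_{j=1}^{2d-1}.
\]
A non-zero $a\in\CC^d$ satisfies $v_j\cdot a=0$ for at most $d-1$ indices. So
for $a,b\ne0$, at most $2d-2$ of the entries $(v_j\cdot a)(v_j\cdot b)$ of
$L(a\otimes b)$ vanish. Hence $g_\CC(d)\le2d-1$.

Write $D_j=v_j\cdot\nabla$ and $D_S=\prod_{j\in S}D_j$. The entries of
$L(\nabla u)$ are $h_j=D_j(v_j\cdot u)$. If $|S|=d$ and $(w_j)_{j\in S}$ is the
basis dual to $(v_j)_{j\in S}$, then $u=\sum_{j\in S}(v_j\cdot u)w_j$, and
therefore
\begin{equation}\label{eq:identity}
D_Su=\sum_{j\in S}\bigl(D_{S\setminus\{j\}}h_j\bigr)\,w_j .
\end{equation}
For $r\le d$, every derivative of order $r$ is a linear combination of the
$D_S$ with $|S|=r$. This follows by induction on $r$: when $|S|<d$, at least
$d$ indices lie outside $S$, so each $\partial_i$ is a combination of the $D_j$
with $j\notin S$, and $\partial_iD_S$ is a combination of the
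$D_{S\cup\{j\}}$.

By \eqref{eq:identity}, every derivative of $u$ of order $d$ is thus a
combination of derivatives of the $h_j$ of order $d-1$, with coefficients
independent of $u$. Lemma~\ref{lem:taylor}, applied to each component of $u$
with $n=d$, gives \eqref{eq:second}. Hence $N'(d,\Omega)\le2d-1$.
\end{proof}

\begin{remark}
Measurements along directions in general position were introduced by de
Figueiredo \cite{dF}; see also \cite{VS}. The spanning property of the products
$D_S$ is familiar from polynomial interpolation \cite{CY}. For
$v_j=(1,j,\dots,j^{d-1})$, the matrices $v_j\otimes v_j$ form a basis of the
Hankel matrices, by Vandermonde's determinant. So the estimate just proved is
the second Korn--Hankel inequality of \cite{Cassese}.
\end{remark}

\begin{remark}
The same lemma gives Smith's criterion for an individual map: $L$ satisfies
\eqref{eq:second} if and only if it is nonsingular over $\CC$. The exponentials
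above, which are the classical test functions, prove necessity. Conversely, let
$L$ be nonsingular over $\CC$, and let $L_\xi$ be the matrix of
$a\mapsto L(a\otimes\xi)$. Its $d\times d$ minors $\mu(\xi)$ have no common zero
in $\CC^d\setminus\{0\}$. By the Nullstellensatz, the homogeneous ideal they
generate contains all monomials of some degree $n$. By Cramer's rule, each
$\mu(\nabla)u$ is a combination of derivatives of $L(\nabla u)$ of order $d-1$.
So Lemma~\ref{lem:taylor} applies with this $n$.
\end{remark}

\section{The rectangular case and other exponents}\label{sec:rect}

For maps from $\R^m$ to $\R^d$, the proof of Part 1 is unchanged. In Part 2 the
matrices of rank one form a projective variety of dimension $m+d-2$. For the
upper bound, let $j$ run from $1$ to $m+d-1$, keep $v_j=(1,j,\dots,j^{d-1})$,
and take $D_j=(1,j,\dots,j^{m-1})\cdot\nabla$. A set $S$ with $|S|<d$ omits at
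least $m$ indices, which is what the induction needs. So the minimal number of
measurements in the second inequality is $m+d-1$.

The minimal numbers are the same in $L^p$ for $1<p<\infty$. The test functions
are unchanged, and Plancherel's theorem is replaced by Mikhlin's: a symbol
$\sigma$ with $|\partial^\alpha\sigma(\xi)|\le C_\alpha|\xi|^{-|\alpha|}$ for
all $\alpha$ is an $L^p$ multiplier, with norm controlled by the $C_\alpha$.
Differentiation under the integral shows that \eqref{eq:symbol} satisfies these
bounds uniformly in $\varepsilon$. In Part 1, $\nabla u$ is recovered from
$L(\nabla u)$ by the symbol $h\mapsto((L_\xi^tL_\xi)^{-1}L_\xi^th)\otimes\xi$,
which is smooth away from $0$ and homogeneous of degree $0$.

\section{Conclusion}

The formula for $N$ is Plancherel's theorem, and the formula for $N'$ comes
down to a dimension count, the identity \eqref{eq:identity} and Taylor's
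formula. Topology is needed only to estimate the algebraic quantity $g_\R(d)$.
We have not addressed the other theme of \cite{Cassese}, namely the best
constants and the quantitative form of Ornstein's non-inequality, for which its
martingale method was designed. We end with a question that we could not
answer: is there a proof of $g_\R(d)\sim2d$ that uses no generalised cohomology
theory?

\begin{thebibliography}{99}

\bibitem{Adams} J.~F. Adams, \emph{Stable Homotopy and Generalised Homology},
University of Chicago Press, 1974.

\bibitem{Astey} L. Astey, Geometric dimension of bundles over real projective
spaces, \emph{Quart. J. Math. Oxford} 31 (1980).

\bibitem{AD} L. Astey and D.~M. Davis, Nonimmersions of real projective spaces
implied by $BP$, \emph{Bol. Soc. Mat. Mexicana} 25 (1980).

\bibitem{Cassese} G. Cassese, Martingales, laminates and minimal Korn
inequalities, arXiv:2512.02784 (2025).

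\bibitem{Chipot} M. Chipot, On inequalities of Korn's type, \emph{J. Math.
Pures Appl.} 148 (2021), 199--220.

\bibitem{CY} K.~C. Chung and T.~H. Yao, On lattices admitting unique Lagrange
interpolations, \emph{SIAM J. Numer. Anal.} 14 (1977), 735--743.

\bibitem{Conti} S. Conti, Lecture notes on geometric rigidity and Korn's
inequality in elasticity, arXiv:2612.14730 (2026).

\bibitem{Davis} D.~M. Davis, A strong non-immersion theorem for real projective
spaces, \emph{Ann. of Math.} 120 (1984), 517--528.

\bibitem{dF} D.~G. de Figueiredo, The coerciveness problem for forms over
vector valued functions, \emph{Comm. Pure Appl. Math.} 16 (1963), 63--94.

\bibitem{Duran} R.~G. Dur\'an, An elementary proof of the continuity from
$L^2_0(\Omega)$ to $H^1_0(\Omega)^n$ of Bogovskii's right inverse of the
divergence, arXiv:1103.3718 (2011).

\bibitem{Hartshorne} R. Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

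\bibitem{Hopf} H. Hopf, Ein topologischer Beitrag zur reellen Algebra,
\emph{Comment. Math. Helv.} 13 (1941), 219--239.

\bibitem{Quillen} D. Quillen, On the formal group laws of unoriented and
complex cobordism theory, \emph{Bull. Amer. Math. Soc.} 75 (1969), 1293--1298.

\bibitem{Rezk} C. Rezk, Power operations for Morava $E$-theory of height $2$ at
the prime $2$, arXiv:0812.1320 (2008).

\bibitem{Silverman} J.~H. Silverman, \emph{The Arithmetic of Elliptic Curves},
2nd ed., Springer, 2009.

\bibitem{Smith} K.~T. Smith, Formulas to represent functions by their
derivatives, \emph{Math. Ann.} 188 (1970), 53--77.

\bibitem{SW} H.-J. Song and W.~S. Wilson, On the nonimmersion of products of
real projective spaces, \emph{Trans. Amer. Math. Soc.} 318 (1990).

\bibitem{VS} J. Van Schaftingen, Limiting Sobolev inequalities for vector
fields and canceling linear differential operators, \emph{J. Eur. Math. Soc.}
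15 (2013), 877--921.

\end{thebibliography}
\end{document}
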